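\documentclass[a4paper]{amsart}
\usepackage{amssymb}
\usepackage[totalwidth=16cm,totalheight=24cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\D}{\mathbb D}
\newcommand{\AdS}{\mathrm{AdS}}
\newcommand{\Mb}{\overline{M}}
\newcommand{\cP}{\mathcal P}
\newcommand{\ph}{\varphi}

\title[Uniformization of spacetimes with particles]{Uniformization of AdS spacetimes\\ with interacting particles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider 3-dimensional spacetimes with an anti-de Sitter end. They may contain any number of
massive particles, which are allowed to collide, and any smooth matter satisfying the dominant
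energy condition. When the holonomy of the end is elliptic, we construct a canonical embedding
into the anti-de Sitter space, for which the metric and its inverse are bounded in terms of the
total deficit angle alone. This is a Lorentzian counterpart of the Bonk--Lang theorem on surfaces.
The embedding is onto when the conformal boundary is complete, and it becomes isometric,
uniformly in space and time, as the deficit tends to zero. We also prove that these spacetimes
have no event horizon when their mass is less than the absolute value of their spin.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The AdS space}

In this paper $\AdS$ is the simply connected 3-dimensional anti-de Sitter space, that is,
$\R\times\mathbb H^2$ with the metric
$$ g_0=-\cosh^2 r\,dt^2+dr^2+\sinh^2 r\,d\ph^2~. $$
Its conformal boundary is a time-like cylinder with coordinates $(t,\ph)$. Changing the sign of the
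first term of $g_0$ gives a Riemannian metric, which we use to define the norm $\|\cdot\|$ of tensors.

\subsection{Particles and collisions}

A massive particle is a cone singularity of angle less than $2\pi$ along a time-like line \cite{DJ}.
Mess \cite{mess} classified the vacuum AdS spacetimes with a closed Cauchy surface by their left and
right holonomies. Bonsante and Schlenker \cite{BS} did the same for particles of angle less than
$\pi$, which never meet. Barbot, Bonsante and Schlenker \cite{BBS} then allowed collisions. They
described the geometry near a collision and, for spacetimes with ``good'' slices, they parameterized
the small deformations which preserve the collision graph.

Their description changes with the graph, and its complexity grows with the number of particles.
If particles are to serve as a model of matter, one would like to control the geometry in a way
which depends neither on their number nor on how they interact. We obtain such a control for open
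universes, and it applies to smooth matter as well.

The spacetimes considered here are called {\it admissible} (Definition \ref{df:adm}). Such a
spacetime $(M,g)$ is globally hyperbolic, its slices are disks, and it is vacuum near its conformal
boundary $\partial M$. It contains a graph $\Gamma$ of interacting massive particles, outside of which
$g$ is smooth and satisfies the dominant energy condition with cosmological constant $-1$.
No evolution equation is imposed on the matter, and no symmetry. The end of $M$ has a mass
$\mathsf M$ and a spin $\mathsf J$, normalized so that $\mathsf M=-1$ for $\AdS$.
If $\mathsf M<-|\mathsf J|$, its left and right holonomies are rotations, of angles
$$ m_l=2\pi\big(1-\sqrt{-\mathsf M+\mathsf J}\big)~,\qquad m_r=2\pi\big(1-\sqrt{-\mathsf M-\mathsf J}\big)~. $$
We then say that the end is {\it elliptic}, and we call $m_l$ and $m_r$ its {\it deficits}.
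They lie in $[0,2\pi)$. For a single particle at rest, both are equal to its deficit angle.

\subsection{Uniformization -- the Riemannian case}

Consider a complete metric on the plane whose curvature is a non-negative measure, smooth or
carried by cone points, of total mass $m<2\pi$. By a theorem of Bonk and Lang \cite{BL}, it is
bi-Lipschitz equivalent to the Euclidean plane, with a constant which depends only on $m$ and tends
to $1$ as $m\to0$. The way the curvature is distributed plays no role.

\subsection{Uniformization -- the Lorentzian case}

Our main result is a spacetime version of this theorem. Let $\Omega\subset M$ be the set of points
whose past meets every line $\{\ph=\mathrm{const}\}$ of $\partial M$. In section \ref{sc:coord} we define a map
$X:\Omega\to\AdS$, using only the times at which light has to leave $\partial M$ to reach a given point.

\begin{theorem}\label{tm:main}
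For each $m\in[0,2\pi)$ there is a constant $K(m)<\infty$, with $K(m)\to0$ as $m\to0$, for which the
following holds. Let $M$ be an admissible spacetime with an elliptic end, of deficits at most $m$.
Then $X$ is a homeomorphism from $\Omega$ to an open subset of $\AdS$. It is a $C^1$ diffeomorphism
outside $\Gamma$, where it satisfies
\begin{equation}\label{eq:main}
\|X_*g-g_0\|+\|X_*g^{-1}-g_0^{-1}\|\leq K(m)~.
\end{equation}
Moreover, for each $\epsilon>0$ the left-hand side is at most $\epsilon$ on $\{r\geq R\}$, where $R$ depends
only on $m$ and $\epsilon$.
\end{theorem}

The estimate is uniform in time, and $K(m)$ does not depend on the number of particles, on their
masses and velocities, or on the collisions. There is no completeness assumption. If the matter
develops a singularity, the metric stays bounded and non-degenerate up to that singularity.

\subsection{Black holes}

We say that $\partial M$ is {\it complete} if its time coordinate $t$ takes all real values.

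\begin{theorem}\label{tm:bh}
Let $M$ be an admissible spacetime with complete boundary.
\begin{enumerate}
\item If $\mathsf M<|\mathsf J|$, then $M$ has no event horizon: each of its points lies both in the
past and in the future of $\partial M$.
\item If the end is elliptic, then $X$ is a homeomorphism from the whole of $M$ onto $\AdS$.
\end{enumerate}
\end{theorem}

The threshold in (1) is that of the BTZ black holes \cite{BTZ}, which exist for $\mathsf M\geq|\mathsf J|$.
Above it, colliding particles do create horizons \cite{Ma,Li}. The two theorems together show that
$\AdS$ is stable in the uniform norm, whatever the matter model.

\begin{cor}\label{cr:stable}
For each $\epsilon>0$ there is $m>0$ such that any admissible spacetime with complete boundary and with an
elliptic end of deficits at most $m$ can be identified with $\AdS$, in such a way that
$\|g-g_0\|\leq\epsilon$ at all regular points.
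\end{cor}

This is a stability statement for the positive mass theorem which concerns the entire spacetime.
The positivity of mass itself is known in this dimension, see \cite{MS,CCQW}. The stability theorems
that we know of, such as \cite{LS,DS}, deal with a space-like slice and use weaker topologies.
No such statement can hold in dimension $3+1$, where arbitrarily small perturbations of the AdS space
collapse \cite{Mo}. In dimension $2+1$, numerical work on scalar fields indicates that the
curvature need not remain small \cite{BJ}.

\subsection{A stereographic picture at each point}

The proof rests on the left and right connections of \cite{BBS}. On an achronal disk, the energy
condition forces the holonomy of any simple loop to turn all light-like directions forward, and by no
more than the holonomy of the end does. When the end is elliptic, this confines the holonomy to a
compact set. The use of the causal order on the universal cover of $SO_0(1,2)$ for this purpose goes
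back to Carroll, Farhi, Guth and Olum \cite{CFGO}, and a related monotonicity property appears in \cite{MS}.

We apply this to the past light cone of a point $x$. The result is a left and a right ``picture'' of
$\partial M$ as seen from $x$, both monotone and of bounded distortion (section \ref{sc:hol}). The
coordinates of $x$ are then three Fourier coefficients of a regularization of the curve along which its
light cone cuts $\partial M$. Low modes of light-cone cuts were proposed as coordinates by Frittelli and
Newman \cite{FN} for asymptotically flat spacetimes, and cuts of the AdS boundary were used in \cite{EH}
to recover the conformal structure. The new points here are that in dimension $2+1$ such
coordinates are global in spite of caustics (section \ref{sc:coord}), and that they obey uniform
estimates (section \ref{sc:est}). Section \ref{sc:bh} contains the proof of Theorem \ref{tm:bh}.

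We do not treat closed Cauchy surfaces, tachyons, gravitons, or fields which reach the boundary, and we
give no rate for the convergence of $K(m)$ to $0$.

\section{Spacetimes and their light cones}

\subsection{Admissible spacetimes}

Let $a_l,a_r\in\R$. For $\ph\in\R/2\pi\Z$ and $\rho$ large, set $u=\ph+t$, $v=\ph-t$, and consider
\begin{equation}\label{eq:end}
d\rho^2-\tfrac14\big(a_l\,du^2+a_r\,dv^2\big)+\tfrac14\big(e^{2\rho}+a_la_re^{-2\rho}\big)\,du\,dv~.
\end{equation}
This metric has curvature $-1$. It is the {\it end} of mass $\mathsf M=-(a_l+a_r)/2$ and spin
$\mathsf J=(a_l-a_r)/2$. So $\mathsf M<|\mathsf J|$ means that at least one of $a_l,a_r$ is positive, and the end is
elliptic when both are. If $a_l>0$ we write $\alpha_l=\sqrt{a_l}$, so that $m_l=2\pi(1-\alpha_l)$, and similarly on the right.

With $w=e^{-\rho}$, the product of \eqref{eq:end} by $w^2$ extends to a smooth metric which is even in $w$.
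The boundary $\{w=0\}$ is therefore totally geodesic, and it carries the conformal class of $d\ph^2-dt^2$.
When $\alpha_l=\alpha_r=\theta/2\pi$, the metric \eqref{eq:end} extends inward to the model $\cP_\theta$ of a particle
of cone angle $\theta$. The {\it mass} of this particle is $2\pi-\theta$.

\begin{defi}\label{df:adm}
An {\bf admissible spacetime} is a product $\Mb=\overline B\times\R$, where $B$ is an open disk in the plane,
together with a closed, locally finite graph $\Gamma$ in $M=B\times\R$ and a smooth Lorentz metric $g$ on $M\setminus\Gamma$,
subject to the following conditions.
\begin{enumerate}
\item The tensor $\Theta=\mathrm{Ric}-\frac12\mathrm{Scal}\,g-g$ satisfies $\Theta(V,W)\geq0$ for all future causal vectors $V,W$.
\item Along each edge, $M$ is modeled on some $\cP_\theta$ with $\theta<2\pi$. The masses of the edges have a
positive lower bound, as happens for instance if $\Gamma$ is finite.
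\item Near each vertex $p$, $M$ is a causally regular interaction of massive particles, of positive mass,
in the sense of \cite{BBS}. That is, particles arrive at $p$ in $I^-(p)$ and leave it in $I^+(p)$, and
the complement of $I^-(p)\cup I^+(p)$ is locally isometric to the corresponding
region at a singular point of some $\cP_\theta$ with $\theta<2\pi$.
\item A neighborhood of $\partial M=\partial B\times\R$ is isometric to a neighborhood of $\{w=0\}$ in an end
\eqref{eq:end}, with $t$ ranging over an open interval.
\item The vertical lines $\{b\}\times\R$ are time-like, the slices $\overline B\times\{c\}$ are space-like, and the
second coordinate is strictly increasing along future causal curves.
\end{enumerate}
\end{defi}

The points of $M\setminus\Gamma$ are called {\it regular}. The lower bound in (2) is only used in
subsection \ref{ssc:onto}. We orient $M$ so that the slices have the orientation of $B$, and we suppose that $\ph$
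increases along $\partial B$.

Causal curves are allowed to meet $\Gamma$ and $\partial M$, and to run along them. We use elementary causality
theory freely (see \cite[section 5]{BBS} for the singular setting). The sets $I^\pm(x)$ are open, and a causal
curve followed or preceded by a time-like one joins chronologically related points. Since the slices are compact,
the causal curves joining two compact subsets of $\Mb$ form a compact family.

\subsection{Cuts and rays}

The {\it cut} of a point $x\in\Omega$ is the function
$$ c_x(\ph)=\max\{t~|~(t,\ph)\in J^-(x)\}~, $$
which we identify with its graph in $\partial M$. It is $1$-Lipschitz. It depends continuously on $x$, because $I^-$ is open and
$J^-$ is closed. A {\it ray} to $x$ is a future causal curve from a point of the cut to $x$.
Each point of the cut is the origin of at least one ray, rays are achronal, and a limit of rays is a ray.

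\begin{lemma}\label{lm:ray}
An achronal causal curve does not meet $\Gamma$, except possibly at its endpoints. A ray to $x$ is a light-like geodesic, which meets
$\partial M$ only at its origin and is transverse to it. Two distinct rays to $x$ have no common point in $M\setminus\{x\}$.
\end{lemma}

\begin{proof}
Suppose that an achronal causal curve goes through $p\in\Gamma$. Near $p$ it avoids $I^\pm(p)$, so it can be seen in $\cP_\theta$,
where it consists of two radial light-like segments. The angle between them around the axis is at most $\theta/2<\pi$.
A point of the first segment is thus joined to a point of the second by a time-like chord. This chord stays outside
$I^\pm(p)$, so it exists in $M$, a contradiction.

Away from $\Gamma$, an achronal causal curve is a light-like geodesic with no corner. It cannot bounce on $\partial M$,
nor leave $\partial M$ tangentially, since $\partial M$ is totally geodesic. Finally, if two rays meet at $y\in M\setminus\{x\}$, switching
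from one to the other at $y$ produces a ray. So they have the same tangent at $y$, and they coincide.
\end{proof}

Let $L$ be the future tangent vector of a ray, for an affine parameter. The quantity
$E=-g(L,\partial_t)>0$ is constant along the ray in the end, and so is the {\it slope}
$$ p=g(L,\partial_\ph)/E\in(-1,1)~. $$
A light-like geodesic issued from $\partial M$ is determined by its origin and its slope. To a ray ending at a regular
point $x$ we associate the covector
$$ N=-g(L,\cdot)/E\in T_x^*M~. $$

\begin{lemma}\label{lm:fermat}
Consider a ray from $(c_x(\ph),\ph)$ to a regular point $x$. There is a smooth function $f$ defined near $(x,\ph)$ such that
$f(x',\ph')\leq c_{x'}(\ph')$, with equality at $(x,\ph)$, where $df=N+p\,d\ph$.
\end{lemma}

\begin{proof}
This is Fermat's principle. We work with a conformal metric which is smooth up to the boundary. In a tube around the
ray, choose a time-like vector field equal to $\partial_t$ near $\partial M$, and project the ray along it. Deform the projected
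curve smoothly so that its endpoints are the projections of $\ph'$ and $x'$, and lift it to a light-like curve ending at $x'$.
This curve starts at a point $(f(x',\ph'),\ph')$. By the first variation formula, the scalar product of $L$ with the
variation field is the same at both ends. This reads $-E\,df+Ep\,d\ph=g(L,\cdot)$.
\end{proof}

In particular $c_x'(\ph)=p$ wherever $c_x$ is differentiable. If $x$ is singular, $c_x$ still has at $\ph$ a smooth minorant of slope $p$
which touches it there, as one sees by applying the lemma to a regular point of the ray.

\subsection{Achronal disks}

An {\it achronal disk} is an achronal subset of $\Mb$ which is a continuous graph over $\overline B$. It is locally Lipschitz at
regular points, and it meets $\Gamma$ in finitely many points. Slices are achronal disks.

The rays to a point $x\in\Omega$ are all contained in one achronal disk. Indeed their union is compact, so it lies in the future of some slice $\Sigma$,
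and we can take the future boundary of $J^-(x)\cup J^-(\Sigma)$.

\section{The left and right holonomies}\label{sc:hol}

\subsection{The left and right connections}

Define the cross product by $g(U\times V,W)=\mathrm{vol}(U,V,W)$. As in \cite[section 7]{BBS}, up to the choice of orientation, we set
$$ D^l_UV=\nabla_UV+U\times V~,\qquad D^r_UV=\nabla_UV-U\times V~. $$
These connections preserve $g$, and the tangent vector of a geodesic is parallel for both. They have the same curvature
\begin{equation}\label{eq:curv}
F(U,V)W=R(U,V)W+g(V,W)U-g(U,W)V=-\Theta(U\times V)\times W~,
\end{equation}
where $\Theta$ is viewed as an endomorphism. The last equality is the expression of the curvature tensor through the Einstein tensor in dimension $3$.
In particular $D^l$ and $D^r$ are flat in the end and near $\Gamma$.

In the rest of this section we suppose that $a_l>0$, and parallel transport refers to $D^l$. If $a_r>0$, the same statements
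hold for $D^r$, with $v$ in place of $u$.

The {\it sky} of a regular point is its circle of future light-like directions. The projection to $B$ identifies all skies with
the circle of directions of the plane. The holonomy of a loop thus lifts canonically to a homeomorphism of the universal cover of
the sky, and from now on holonomies are lifted in this way. We write $h\leq h'$ if $h(\xi)\leq h'(\xi)$ for all $\xi$.

The future unit vectors at a point form a hyperbolic plane, whose boundary is the sky, and whose distance we denote by $d$.
Each of its points $\tau$ defines visual angles on the sky, and lifted rotations $R_\tau^a$ of angle $a\in\R$. It also defines the frequency
$-g(L,\tau)$ of a light-like vector $L$. Moving $\tau$ by a distance $\kappa$ multiplies angles and frequencies by factors in $[e^{-\kappa},e^\kappa]$.

\begin{lemma}\label{lm:end}
In the end, $K_l=(\partial_t+\partial_\ph)/\alpha_l$ is a parallel future unit vector field. Complete it to a parallel, positive, orthonormal frame
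on the universal cover of the end. In this frame, the direction of a light-like geodesic issued from the boundary point $(u,v)$ has
angle $\alpha_lu+\mathrm{const}$. The holonomy of a positive simple loop around the end is $R_{K_l}^{m_l}$.
\end{lemma}

\begin{proof}
Endow $SL(2,\R)$ with the metric $-\det$. A direct computation shows that
$$ (u,\rho,v)\mapsto e^{\alpha_luA/2}\begin{pmatrix}e^\rho&0\\0&e^{-\rho}\end{pmatrix}e^{-vA'/2}~,\qquad
A=\begin{pmatrix}0&-1\\1&0\end{pmatrix},\quad A'=\begin{pmatrix}0&-1/\alpha_l\\ \alpha_la_r&0\end{pmatrix}, $$
is a developing map for \eqref{eq:end}. The parallel fields are the fields $x\mapsto Qx$ with $Q\in\mathfrak{sl}(2,\R)$, and $K_l$ corresponds to $Q=A$.
A light-like geodesic has the form $\sigma\mapsto(1+\sigma Q)x_0$ with $Q$ nilpotent. It converges projectively to a matrix of rank one, with the
same image as $Q$. At the boundary point $(u,v)$ this image is spanned by the first column of $e^{\alpha_luA/2}$, which gives the angle of $Q$.

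Now consider the geodesics of slope $0$ issued from a circle $\{t=\mathrm{const}\}$, and a nearby cross-section of the surface that they sweep out.
The projections to $B$ of their directions are transverse to the projection of the cross-section, which is a simple closed curve.
So these directions turn by $2\pi$ in $B$, while they turn by $2\pi\alpha_l$ in the parallel frame. Hence the frame turns by $2\pi-2\pi\alpha_l=m_l$.
\end{proof}

The same proof applies to $\cP_\theta$. Near a particle of mass $\mu$ there is a parallel unit field $U^l$ which extends its velocity, and the
holonomy of a positive meridian is $R_{U^l}^\mu$. On the right, $K_l$ is replaced by $K_r=(\partial_t-\partial_\ph)/\alpha_r$ and $U^l$ by a field $U^r$.

\subsection{Positivity}

The loops and arcs considered below are locally Lipschitz and avoid $\Gamma$. If $\beta$ is an arc from $y$ to the boundary, we
call $\tau^l(\beta)\in T_yM$ the parallel transport of $K_l$ back along $\beta$.

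\begin{lemma}\label{lm:pos}
Let $\Delta$ be an achronal disk, and let $h$ be the holonomy of a positively oriented simple loop in $\Delta$, based at $y$. Let $\beta\subset\Delta$ be a simple
arc from $y$ to the boundary which does not enter the domain bounded by the loop, and let $\tau=\tau^l(\beta)$. Then
$$ 1\leq h\leq R_\tau^{m_l}~. $$
Consequently $m_l\geq0$, and $d(\tau,h\tau)\leq\kappa$, where $\kappa$ is defined by $\sinh(\kappa/2)=\tan(m_l/4)$.
\end{lemma}

\begin{proof}
The elements $h\geq1$ form a closed semigroup, invariant under conjugation. It contains the positive rotations, and the exponentials
of the maps $W\mapsto V\times W$ with $V$ future causal.

Holonomy is continuous under uniform convergence of loops of bounded length. So we can suppose that the loop projects to a polygon in $B$.
Remove from the domain that it bounds a small disk around each point of $\Gamma$, and sweep out the rest by a Lipschitz family of loops based at $y$.
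Each small disk contributes a conjugate of a positive rotation, by conditions (2) and (3) of Definition \ref{df:adm}.
Along the sweep, the logarithmic derivative of the holonomy is an integral of conjugates of $-F(U,V)$, where $(U,V)$ is a positive basis of
a tangent plane of $\Delta$. This plane is not time-like, so $U\times V$ is past causal, and $\Theta(U\times V)$ is future causal or zero by the energy condition.
Equation \eqref{eq:curv} then gives $h\geq1$.

Next consider the loop which follows $\beta$, goes once around the end in $\Delta$, and comes back along $\beta$. Its holonomy is $R_\tau^{m_l}$ by Lemma \ref{lm:end}.
Its composition with the inverse of the given loop is a limit of positively oriented simple loops of bounded length, which bound the complementary region.
So $R_\tau^{m_l}h^{-1}\geq1$.

Finally, measure angles from $\tau$, and let $\ell=d(\tau,h\tau)$. Up to rotations about $\tau$, $h$ acts by $\tan(\xi/2)\mapsto e^\ell\tan(\xi/2)$.
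So the oscillation of $h(\xi)-\xi$ is $4\arctan\sinh(\ell/2)$. It is at most $m_l<2\pi$, whence $\ell\leq\kappa$.
\end{proof}

\begin{cor}\label{cr:arc}
Let $\beta,\beta'$ be two simple arcs from $y$ to the boundary in an achronal disk, with no other common point in $M$. Then $d(\tau^l(\beta),\tau^l(\beta'))\leq\kappa$.
\end{cor}

\begin{proof}
Join them by an arc in the end. The holonomy of the resulting simple loop sends one of the two vectors to the other.
\end{proof}

\subsection{The picture seen from a point}

Let $x\in\Omega$ be regular. For each $\ph\in\R$, choose a ray $\gamma_\ph$ from $(c_x(\ph),\ph)$ to $x$, with $\gamma_{\ph+2\pi}=\gamma_\ph$.
Let $L_\ph$ be its tangent vector at $x$, and let $\tau^l_\ph=\tau^l(\gamma_\ph)$. The coordinates $u=\ph+c_x(\ph)$ and $v=\ph-c_x(\ph)$ of its origin are
continuous, non-decreasing functions of $\ph$.

\begin{prop}\label{pr:picture}
The direction of $L_\ph$ has a non-decreasing lift $\xi(\ph)$, which makes one turn when $\ph$ increases by $2\pi$.
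Let $\ph\leq\ph'\leq\ph+2\pi$, let $u,u'$ be the corresponding coordinates, and let $\vartheta$ be the angle from $\xi(\ph)$ to $\xi(\ph')$ seen from $\tau^l_\ph$. Then:
\begin{enumerate}
\item[(a)] $d(\tau^l_\ph,\tau^l_{\ph'})\leq\kappa$,
\item[(b)] $\alpha_l(u'-u)\leq\vartheta\leq\alpha_l(u'-u)+m_l$,
\item[(c)] $g(L,\tau^l_{\ph'})=\big(1+O(\sqrt\vartheta)\big)\,g(L,\tau^l_\ph)$ for $L=L_\ph$ and for $L=L_{\ph'}$.
\end{enumerate}
The constant in (c) depends only on an upper bound $m<2\pi$ for $m_l$.
\end{prop}

\begin{proof}
The rays lie in one achronal disk, and they meet only at $x$. Let $k=k(\ph,\ph')$ be the holonomy of the boundary of the sector between $\gamma_\ph$ and $\gamma_{\ph'}$,
truncated in the end. By Lemma \ref{lm:pos}, $1\leq k\leq R^{m_l}$, where the rotation is about $\tau^l_\ph$. The upper bound is attained for $\ph'=\ph+2\pi$.
Moreover $k$ sends the transport of the parallel frame of the end along $\gamma_\ph$ to its transport along $\gamma_{\ph'}$. This gives (a).

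Since the tangent vector of a ray is parallel, Lemma \ref{lm:end} shows that
$$ \xi(\ph')=k\,R^{\alpha_l(u'-u)}\,\xi(\ph) $$
holds in the sky. The $k(\ph,\ph')$ form a cocycle, so this formula defines a lift consistently. This lift is non-decreasing, it satisfies (b), and
it increases by $2\pi\alpha_l+m_l=2\pi$ over a period.

For (c), the function $k(\xi)-\xi$ is non-negative, and its second derivative is bounded by (a). Its value at $\xi_*=k^{-1}\xi(\ph')$ is at most $\vartheta$.
Therefore $k'(\xi_*)=1+O(\sqrt\vartheta)$. But $k'(\xi_*)$ is the ratio $g(L,k\tau^l_\ph)/g(L,\tau^l_\ph)$ for $L=L_{\ph'}$.
By (a) this ratio is a uniformly Lipschitz function of the direction of $L$, so the estimate also holds for $L=L_\ph$.
\end{proof}

When the end is elliptic, the left and right lifts can be taken equal, since distinct rays have distinct directions at $x$.
In that case $\partial_t=(\alpha_lK_l+\alpha_rK_r)/2$ and $\partial_\ph=(\alpha_lK_l-\alpha_rK_r)/2$. The frequencies
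$\omega_l=-g(L_\ph,\tau^l_\ph)$ and $\omega_r=-g(L_\ph,\tau^r_\ph)$ are constant along the ray, so that
\begin{equation}\label{eq:Ep}
E=\frac{\alpha_l\omega_l+\alpha_r\omega_r}2~,\qquad 1-p=\frac{\alpha_l\omega_l}E~,\qquad 1+p=\frac{\alpha_r\omega_r}E~.
\end{equation}

\section{Coordinates}\label{sc:coord}

No energy condition is needed on the smooth matter in this section.

\subsection{Regularized cuts}

The Fourier coefficients of $c_x$ itself are badly behaved when $x$ is close to $\partial M$. We use instead those of its Hopf--Lax transform
$$ S_x(\psi)=\max_{\ph\in\R}\Big(c_x(\ph)-\frac{(\ph-\psi)^2}{2\pi}\Big)~. $$
The function $S_x$ is $2\pi$-periodic, its Lipschitz constant is at most that of $c_x$, and $S_x+\psi^2/2\pi$ is convex.
The maximizers $\ph$ are non-decreasing in $\psi$, and there is only one for all but countably many $\psi$.
By Lemma \ref{lm:fermat}, a ray issued from a maximizer satisfies
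\begin{equation}\label{eq:psi}
\psi=\ph-\pi p~.
\end{equation}
There is thus exactly one such ray, and we say that it is {\it selected} by $\psi$. If $x$ is regular, we call $N(\psi)$ its covector.

\begin{defi}
We set $Y(x)=(s(x),z(x))\in\R\times\mathbb C$, where
$$ s(x)=\frac\pi6+\frac1{2\pi}\int_0^{2\pi}S_x(\psi)\,d\psi~,\qquad z(x)=\frac12\int_0^{2\pi}S_x(\psi)e^{i\psi}\,d\psi~. $$
\end{defi}

The map $Y$ is continuous, $s$ is non-decreasing along future causal curves, and $|s(x)-c_x(\ph)|\leq2\pi$ for all $\ph$.
Since $\frac12(S_x''+1/\pi)$ is a probability measure on the circle, with barycenter $-z$, we have $|z|\leq1$. Equality holds only if
this measure is a Dirac mass, and then the Lipschitz constant of $S_x$ is $1$.

The model for this extremal case is the {\it tent} $t_0-\mathrm{dist}(\ph,\ph_0)$, the boundary of the past in $\partial M$ of its apex $(t_0,\ph_0)$.
If $c_x$ is replaced by this tent, then for $|\psi-\ph_0|<\pi$ the unique maximizer is $\ph_0$, and the formulas above give $Y=(t_0,e^{i\ph_0})$.

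\begin{lemma}\label{lm:C1}
The map $Y$ is $C^1$ on $\Omega\setminus\Gamma$, and
\begin{equation}\label{eq:dY}
ds=\frac1{2\pi}\int_0^{2\pi}N(\psi)\,d\psi~,\qquad dz=\frac12\int_0^{2\pi}N(\psi)e^{i\psi}\,d\psi~.
\end{equation}
\end{lemma}

\begin{proof}
By Lemma \ref{lm:fermat}, the continuous function $y\mapsto S_y(\psi)$ has at each regular point a smooth minorant which touches it there,
and whose differential is the covector of any selected ray. A limit of selected rays is a selected ray. If it ends at a regular point it avoids $\Gamma$,
so the covectors converge as well. These covectors are therefore locally bounded, uniformly in $\psi$, and they depend upper semicontinuously on $y$.

Applying the minorants along segments, in both directions, we see that $S_y(\psi)$ is locally Lipschitz in $y$. We also see that it is strictly differentiable at $x$,
with differential $N(\psi)$, whenever $\psi$ has a unique maximizer for $x$. This is the case for almost all $\psi$, and we conclude by dominated convergence.
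\end{proof}

\subsection{Injectivity}

\begin{prop}\label{pr:inj}
The map $Y$ is a homeomorphism from $\Omega$ to an open subset of $\R\times\D$, where $\D$ is the open unit disk.
\end{prop}

\begin{proof}
By invariance of domain it is enough to prove injectivity. Suppose that $Y(x)=Y(x')$. Then $f=S_x-S_{x'}$ is orthogonal to $1$, $\cos$ and $\sin$.
The Hopf--Lax transform of $c=\max(c_x,c_{x'})$ is $\max(S_x,S_{x'})$.

Suppose first that $f\neq0$. If $f$ were non-negative on an arc and non-positive on its complement, it would have a non-zero product with a combination
of $1,\cos,\sin$. So there are $\psi_1<\dots<\psi_4<\psi_1+2\pi$ at which $f$ is alternately positive and negative.
Let $\ph_i$ be a maximizer for $c$ and $\psi_i$. The $\ph_i$ are cyclically ordered, and $c_x-c_{x'}$ has at $\ph_i$ the sign of $f(\psi_i)$.

Two rays to $x$ issued from $\ph_1$ and $\ph_3$ form a path which avoids $J^-(x')$, since otherwise $c_{x'}$ would be at least $c_x$ at one of these points.
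Similarly, two rays to $x'$ issued from $\ph_2$ and $\ph_4$ form a path which avoids $J^-(x)$. The projections of these paths to $\overline B$ have
alternating endpoints on $\partial B$, so they cross. We obtain a point of each path on the same vertical line, and one of them is in the causal past of the other.
This is a contradiction.

So $f=0$. If $\psi$ has a unique maximizer for $c$, it is the maximizer for both $c_x$ and $c_{x'}$. By \eqref{eq:psi}, the rays selected by $\psi$ for $x$ and for $x'$
have the same origin and the same slope, so that one of them contains the other. If $x\neq x'$, we can suppose that $x'$ is in the causal past of $x$.
Then two different values of $\psi$ select two distinct rays to $x$, both going through $x'$. This contradicts Lemma \ref{lm:ray}.
\end{proof}

We call $Y_0$ the map $Y$ of $\AdS$ itself. It commutes with time translations and rotations. We will see in subsection \ref{ssc:proof} that it is a
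diffeomorphism onto $\R\times\D$, and the map of Theorem \ref{tm:main} is
$$ X=Y_0^{-1}\circ Y~. $$

\section{Uniform estimates}\label{sc:est}

In this section all ends are elliptic, with deficits at most $m<2\pi$. At a regular point $x\in\Omega$ we choose a {\it base ray} $\gamma_{\ph_0}$, issued
from a point where $c_x$ is maximal. Its slope is $0$. We write $\tau^l,\tau^r$ for $\tau^l_{\ph_0},\tau^r_{\ph_0}$, and we define the {\it depth} of $x$ as
$$ \delta(x)=\tfrac12\,d(\tau^l,\tau^r)~. $$
In $\AdS$ we have $\tau^l=K_l$, $\tau^r=K_r$ and $\delta=r$.

\subsection{Points of bounded depth}

\begin{prop}\label{pr:bounded}
For each $R$ there is a constant $C$, depending only on $m$ and $R$, such that the following holds when $\delta(x)\leq R$. In an orthonormal basis with first vector $\tau^l$,
the matrix of $d_xY$ and its inverse are bounded by $C$. Moreover
$$ 1/C\leq-g^{-1}(ds,ds)\leq C~,\qquad |z(x)|\leq1-1/C~. $$
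\end{prop}

\begin{proof}
By Proposition \ref{pr:picture}(a), all the $\tau^l_\ph$ and $\tau^r_\ph$ are at bounded distance from $\tau^l$. So, by \eqref{eq:Ep}, each $N(\psi)$ is a light-like
covector with $N(\psi)(\tau^l)\in[1/C,C]$, and all slopes satisfy $|p|\leq1-1/C$. The first fact bounds $dY$. The second bounds the Lipschitz constant of $S_x$ away from $1$,
and therefore bounds $|z|$ away from $1$, by Ascoli's theorem.

Let $\psi<\psi'\leq\psi+2\pi$, and let $\vartheta$ be the angle between the rays that they select, seen from $\tau^l$. Applying (b) on the left and on the right gives
$\ph'-\ph\leq C\vartheta$. By (c) and \eqref{eq:Ep} we have $|p'-p|\leq C\sqrt\vartheta$. Hence, by \eqref{eq:psi},
\begin{equation}\label{eq:spread}
\vartheta\geq(\psi'-\psi)^2/C~.
\end{equation}
Put $W(\psi)=(\frac1{2\pi},\frac12\cos\psi,\frac12\sin\psi)$. By \eqref{eq:dY} and the Cauchy--Binet formula,
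$$ \det d_xY=\int_{0<\psi_1<\psi_2<\psi_3<2\pi}\det\big(W(\psi_i)\big)\,\det\big(N(\psi_i)\big)\,d\psi_1d\psi_2d\psi_3~. $$
The determinant of three vectors $(1,\cos\xi_i,\sin\xi_i)$ is $4\prod_{i<j}\sin\frac{\xi_j-\xi_i}2$. Since the direction of $N(\psi)$ is monotone and turns once, the integrand
never changes sign. By \eqref{eq:spread} it is bounded away from $0$ when the $\psi_i$ are at mutual distance at least $1$ on the circle. So $|\det d_xY|\geq1/C$.

Finally $-g^{-1}(ds,ds)$ is the mean of the non-negative quantities $-g^{-1}(N(\psi),N(\psi'))$, and it is bounded from below by \eqref{eq:spread}.
\end{proof}

\begin{prop}\label{pr:small}
Consider a sequence of spacetimes whose deficits tend to $0$, with regular points $x$ of bounded depth. There are points $x^0\in\AdS$ with $r(x^0)=\delta(x)$, and isometries
$T_xM\to T_{x^0}\AdS$ sending $(\tau^l,\tau^r)$ to $(K_l,K_r)$, such that $Y(x)-Y_0(x^0)\to0$ and $d_xY-d_{x^0}Y_0\to0$.
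\end{prop}

\begin{proof}
Choose $x^0$ and an isometry as in the statement, preserving the orientations of space and time. After a time translation and a rotation, the ray to $x^0$ with the direction of the
base ray has the same origin as the base ray. Up to translating all times and passing to a subsequence, we can suppose that $x^0$ converges.

Associate to each ray $\gamma_\ph$ the ray to $x^0$ with the same direction. In $\AdS$ the inequalities (b) are equalities, so (b) shows that the coordinates $(u,v)$
of the origins of the two rays differ by $o(1)$. Since $\kappa\to0$, (a) and \eqref{eq:Ep} show that their covectors also differ by $o(1)$.

It follows that $c_x-c_{x^0}\to0$ uniformly, and so $Y(x)-Y_0(x^0)\to0$. For almost all $\psi$, the maximizer for $c_x$ converges to the maximizer for the limit of $c_{x^0}$.
In $\AdS$ the direction of a ray depends continuously on its origin. So $N(\psi)$ converges to the covector selected in the limit, and we conclude by \eqref{eq:dY}.
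\end{proof}

\subsection{Points of large depth}

Set
$$ Z=\tfrac12(\alpha_l\tau^l+\alpha_r\tau^r)~,\qquad \lambda=\sqrt{-g(Z,Z)}~,\qquad e_0=Z/\lambda~. $$
Then $4\lambda^2=\alpha_l^2+\alpha_r^2+2\alpha_l\alpha_r\cosh2\delta$. When $\delta>0$, we complete $e_0$ to an orthonormal basis $(e_0,e_1,e_2)$, with $e_2$ in the plane of
$\tau^l$ and $\tau^r$, on the side of $\tau^l$. As $\delta\to\infty$,
\begin{equation}\label{eq:frame}
\alpha_l\tau^l=\lambda\big(e_0+e_2+O(\lambda^{-2})\big)~,\qquad\alpha_r\tau^r=\lambda\big(e_0-e_2+O(\lambda^{-2})\big)~.
\end{equation}
The base ray has slope $0$, so by \eqref{eq:Ep} its direction is $e_0\pm e_1+o(1)$. We choose $e_1$ so that the sign is $-$, and we call $(e^0,e^1,e^2)$ the dual basis.
In $\AdS$, $\lambda=\cosh r$, and $e_0,e_1,e_2$ are the unit vectors along $\partial_t,\partial_r,\partial_\ph$. Let
$$ \beta=\frac12\int_{-\pi}^\pi\sqrt{1-\sigma^2/\pi^2}\,\cos\sigma\,d\sigma~. $$
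This number is positive, because the square root is a decreasing function of $|\sigma|$.

\begin{prop}\label{pr:far}
As $\delta(x)\to\infty$, uniformly over all spacetimes with deficits at most $m$:
\begin{enumerate}
\item $c_x$ differs by $o(1)$ from the tent with apex $(c_x(\ph_0),\ph_0)$, so that $z=e^{i\ph_0}+o(1)$,
\item $\lambda\,ds=e^0+\frac\pi4e^1+o(1)$ and $\lambda e^{-i\ph_0}dz=\beta e^1+ie^2+o(1)$,
\item $\lambda(1-|z|)=\beta+o(1)$.
\end{enumerate}
\end{prop}

\begin{proof}
Normalize the tangent vector of a ray as $L=e_0+n_1e_1+n_2e_2$. By (a) and \eqref{eq:frame},
\begin{equation}\label{eq:freq}
\alpha_l\omega_l=b_l\lambda\big(1-n_2+O(\lambda^{-2})\big)~,\qquad\alpha_r\omega_r=b_r\lambda\big(1+n_2+O(\lambda^{-2})\big)~,
\end{equation}
where $b_l,b_r$ are bounded above and away from $0$. By \eqref{eq:Ep}, $\lambda N$ is bounded, and $1\pm p$ is comparable to $1\pm n_2$, up to an error $o(1)$.

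(1) Fix a small $\eta>0$. Divide the sky into the two arcs $B_\pm=\{\pm n_2>1-\eta\}$ and the two remaining arcs $A_0$ and $A_1$, where $A_0$ contains the direction of the base ray.
Seen from $\tau^l$ or from $\tau^r$, the arcs $A_0$ and $A_1$ have length $O(1/\eta\lambda)$.

By monotonicity, $[\ph_0,\ph_0+2\pi]$ splits into five consecutive intervals, possibly empty. On these, the direction of $\gamma_\ph$ lies successively in $A_0$, in one of the $B_\pm$, in $A_1$, in the other
of the $B_\pm$, and in $A_0$. By (b), both $u$ and $v$ vary by $o(1)$ on the first, third and fifth intervals, which therefore have length $o(1)$. On the interval corresponding to $B_\pm$ we have
$c_x'=\pm1+O(\eta)+o(1)$ almost everywhere. Since $c_x$ is periodic, the second and fourth intervals have length $\pi+O(\eta)+o(1)$. Since $\ph_0$ is a maximum, $c_x$ decreases on the second.
This proves (1). It also shows that the rays with direction in $A_1$ are issued from points close to $\ph_0+\pi$ modulo $2\pi$.

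(2) Let $\psi=\ph_0+\sigma$, with $|\sigma|<\pi$ fixed. By (1), the maximizers for $\psi$ are $\ph_0+o(1)$, so that $p\to-\sigma/\pi$ by \eqref{eq:psi}. If $\eta$ is small enough, the selected ray
has its direction neither in $B_\pm$ nor in $A_1$, and it lies in the same lift of $A_0$ as the base ray. Its left and right angles with the base ray are then $o(1)$, and (c) gives $b_l,b_r\to1$.
Now \eqref{eq:Ep} and \eqref{eq:freq} show that $E/\lambda\to1$ and $n_2\to-\sigma/\pi$. As $n_1<0$ on $A_0$,
$$ \lambda N(\ph_0+\sigma)=e^0+\sqrt{1-\sigma^2/\pi^2}\;e^1+\frac\sigma\pi\,e^2+o(1)~. $$
We obtain (2) from \eqref{eq:dY} by dominated convergence.

(3) We integrate (2) along the base ray. If $y$ is a point of this ray, then $c_y\leq c_x$ with equality at $\ph_0$, so the part of the ray which precedes $y$ is a base ray for $y$.
Normalize $L$ by $E=1$, and let $\sigma\geq0$ now be the affine parameter, counted from $x$ towards the past. Then $L=\lambda^{-1}(e_0-e_1+o(1))$, and (2) gives
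\begin{equation}\label{eq:ode}
\frac{d|z|}{d\sigma}=\frac{\beta+o(1)}{\lambda^2}
\end{equation}
wherever $\lambda$ is large.

Let $Q$ be the map $V\mapsto L\times V$, so that $Q^2V=-g(L,V)L$ and $Q^3=0$. In a frame parallel for $\nabla$, the vectors $\tau^l$ and $\tau^r$ evolve by $e^{\sigma Q}$ and $e^{-\sigma Q}$.
So $\cosh2\delta$ is a quadratic polynomial in $\sigma$, with leading coefficient $2\omega_l\omega_r$. At its minimum $\tau^l,\tau^r$ and $L$ are coplanar, so that $2\delta=|\log(\omega_l/\omega_r)|$.
Since $\alpha_l\omega_l=\alpha_r\omega_r=1$, this gives
$$ \lambda^2=(\sigma-\sigma_0)^2+\tfrac12(\alpha_l^2+\alpha_r^2) $$
for some $\sigma_0\in\R$.

Fix $\Lambda\geq2$ so large that the error in \eqref{eq:ode} is at most $\beta/2$ for $\lambda\geq\Lambda$. If $\sigma_0>0$, then $\lambda$ first decreases from $\lambda(x)$ to $\Lambda$.
Meanwhile $|z|$ increases by at least $\beta/4\Lambda$, provided that $\lambda(x)\geq2\Lambda$. This is impossible when $\delta(x)$ is large, since $|z(x)|=1-o(1)$.
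So $\sigma_0<0$, and $\lambda$ increases along the ray. By (1), $|z|\to1$ as $\sigma\to\infty$, and integrating \eqref{eq:ode} over $[0,\infty)$ gives (3).
\end{proof}

\subsection{Proof of Theorem \ref{tm:main}}\label{ssc:proof}

By Propositions \ref{pr:inj} and \ref{pr:bounded}, $Y_0$ is an injective local diffeomorphism. It commutes with time translations, and $|z|\to1$ as $r\to\infty$.
So it is proper, and it maps $\AdS$ onto $\R\times\D$. The map $X$ is thus well defined. It is a homeomorphism onto an open set, and a $C^1$ diffeomorphism outside $\Gamma$.
By Propositions \ref{pr:bounded} and \ref{pr:far}(1), $r(X(x))$ is large if and only if $\delta(x)$ is large, in a way which depends only on $m$.

Suppose that $\delta(x)$ is large, and apply Proposition \ref{pr:far} both to $x$ and to $X(x)$. These points have the same value of $z$. By (1) and (3), their angles $\ph_0$ differ by $o(1)$, and the
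ratio of their values of $\lambda$ is $1+o(1)$. The matrix which appears in (2) is invertible. So the matrix of $d_xX$, in the bases $(e_i)$ at $x$ and at $X(x)$, is $\mathrm{Id}+o(1)$.
The basis at $X(x)$ is orthonormal for the norm $\|\cdot\|$. This proves the last assertion of the theorem.

Where $\delta(x)\leq R$, the point $X(x)$ stays in a compact set modulo time translations. There \eqref{eq:main} follows from Proposition \ref{pr:bounded}. So $K(m)$ is finite.

Finally let $\epsilon>0$, and choose $R$ so that the left-hand side of \eqref{eq:main} is at most $\epsilon$ whenever $m\leq\pi$ and $\delta\geq R$. By Proposition \ref{pr:small}, it tends to $0$ uniformly
on $\{\delta\leq R\}$ as $m\to0$. So $K(m)\to0$. \qed

\medskip
We note for later use that $s$ has a time-like gradient, with $-g^{-1}(ds,ds)\leq C(m)$ at all regular points, by Propositions \ref{pr:bounded} and \ref{pr:far}(2).

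\section{Horizons}\label{sc:bh}

We now suppose that $\partial M$ is complete, so that $\Omega=I^+(\partial M)\cap M$. Reversing the time orientation preserves the class of admissible spacetimes, and exchanges $a_l$ and $a_r$.

\subsection{Proof of Theorem \ref{tm:bh}(1)}

By symmetry it is enough to suppose that $a_l>0$ and to show that $\Omega=M$. Otherwise the boundary $H$ of $\Omega$ in $M$ is a non-empty achronal surface. It is closed in $\Mb$, it is
locally Lipschitz at regular points, and $H\cap\Gamma$ is discrete. We will show that the light-like direction of $H$ is parallel along $H$, and that this contradicts Lemma \ref{lm:pos}.

\medskip\noindent{\it Step 1.}
Let $y\in H\setminus\Gamma$, and let $y_n\in\Omega$ converge to $y$. The cuts $c_{y_n}$ tend to $-\infty$, since $y\notin J^+(\partial M)$. So rays to $y_n$ subconverge to a past-inextendible causal curve
contained in $H$. It is a light-like geodesic avoiding $\Gamma$, which we call a {\it generator}. The points interior to a generator are dense in $H\setminus\Gamma$. At such a point $y$, all
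generators ending at $y$ have the same direction $\xi(y)$, because $H$ is achronal.

Let $y$ be interior to a generator. Then the directions of all rays to $y_n$ converge to $\xi(y)$. Consider two such rays whose coordinates $u$ differ by $\pi$. By Proposition \ref{pr:picture}(b), the angle between them, seen from
the vector $\tau^l$ of the first, lies in $[\alpha_l\pi,2\pi-\alpha_l\pi]$. This is only possible if this vector leaves all compact sets and converges to the point $\xi(y)$ of the sky. By (a), $\tau^l(\gamma_n)\to\xi(y)$
for any choice of rays $\gamma_n$ to $y_n$.

\medskip\noindent{\it Step 2.}
Let $y,y'$ be two points interior to generators, in a small regular chart, at distance $\epsilon$ from each other. Let $C_n$ be the circle $\{t=-n\}$ of $\partial M$, let $\Sigma$ be a slice in the future of the chart, and let $\Delta_n$ be the
past boundary of $J^+(C_n)\cup J^+(\Sigma)$. It is an achronal disk, and $\Delta_n$ converges to $H$ in the chart. Let $y_n,y'_n\in\Delta_n$ be the points on the vertical lines of $y,y'$. For $n$ large they are
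joined to $C_n$ by rays $\gamma_n,\gamma_n'$ contained in $\Delta_n$.

There is a path of length $O(\epsilon)$ from $y_n$ to $y_n'$ along which $\tau^l(\gamma_n)$ is transported to a vector at distance at most $\kappa$ from $\tau^l(\gamma_n')$. Indeed, if the two rays meet in $M$, then one
contains the other, and we follow it. Otherwise, join $y_n$ to $y_n'$ by an arc of length $O(\epsilon)$ in $\Delta_n$. Extract a sub-arc which goes from $\gamma_n$ to $\gamma_n'$ and meets them only at its endpoints, and
apply Corollary \ref{cr:arc}. The parts of the rays between these endpoints and $y_n,y_n'$ have length $O(\epsilon)$.

The transport along this path differs by $O(\epsilon^2)$ from the transport $P$ along the segment $[y,y']$ of the chart. Letting $n\to\infty$ and using Step 1, we obtain
\begin{equation}\label{eq:par}
\xi(y')=P\xi(y)+O(\epsilon^2)~.
\end{equation}
So $\xi$ extends continuously to $H\setminus\Gamma$, where it still satisfies \eqref{eq:par}, and it gives the direction of all generators. Wherever $H$ is differentiable, its tangent plane contains $\xi$ and is not time-like,
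so it is $\xi^\perp$. Hence $H\setminus\Gamma$ is a $C^1$ light-like surface, and $\xi$ is parallel along it.

\medskip\noindent{\it Step 3.}
Since generators are past-inextendible, there is a slice $\Sigma$ which meets $H$ but not $H\cap\Gamma$. The intersection is transverse, so it contains a simple closed $C^1$ curve.
Along this curve, the projection of $\xi$ to $B$ is transverse to the projection of the curve, so it makes one full turn. As $\xi$ is parallel, the holonomy of the curve, positively oriented, moves a lift of $\xi$
by $2\pi$. But Lemma \ref{lm:pos}, applied in $\Sigma$, bounds this holonomy by a rotation of angle $m_l<2\pi$. This contradiction ends the proof. \qed

\subsection{Proof of Theorem \ref{tm:bh}(2)}\label{ssc:onto}

The end is now elliptic, and $X$ is defined on all of $M$ by part (1). Let $s^+$ be the opposite of the function $s$ of the time-reversed spacetime. It is defined on all of $M$ and is non-decreasing along
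future causal curves. It differs by at most $2\pi$ from the first time at which a point can be seen from any given line of $\partial M$. Our aim is to bound $s^+$ in terms of $s$.
In this subsection the constants may depend on $M$.

\begin{lemma}\label{lm:speed}
Let $y$ be a regular point close enough to an interior point of an edge of mass $\mu$, and let $\gamma$ be a ray to $y$. Then
$$ \sinh d\big(U^l,\tau^l(\gamma)\big)\,\sin(\mu/2)\leq\tan(m_l/4)~, $$
and the same holds on the right. In particular $r\circ X$ is bounded on $\Gamma$.
\end{lemma}

\begin{proof}
The particle crosses the achronal disk which contains the rays to $y$, at a point close to $y$. In this disk, take a small simple loop based at $y$ which surrounds the crossing point and meets $\gamma$ only at $y$.
Its holonomy is $R_{U^l}^\mu$, and by Lemma \ref{lm:pos} it moves $\tau^l(\gamma)$ by at most $\kappa$. This is the stated inequality. The masses are bounded from below, and they are at most $m_l$ by the same lemma.
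Both $U^l$ and $U^r$ are close to the velocity of the particle. So the depth is uniformly bounded near the edges, and the last assertion follows by continuity.
\end{proof}

\begin{lemma}\label{lm:bdry}
The map $X$ extends continuously to $\Mb$, as the identity in the coordinates $(t,\ph)$ of the boundary. The functions $s$ and $s^+$ extend continuously, and are equal to $t$ on $\partial M$.
\end{lemma}

\begin{proof}
Let $y\in M$ tend to $q=(t_0,\ph_1)\in\partial M$. Then $c_y(\ph_1)\to t_0$, so a ray from $(c_y(\ph_1),\ph_1)$ to $y$ stays close to $q$, inside the end. Its vectors $\tau^l,\tau^r$ are $K_l(y),K_r(y)$, whose distance
tends to infinity. By (a), $\delta(y)\to\infty$. By Proposition \ref{pr:far}(1), any limit of $c_y$ is then a tent which contains $q$. Its apex $q'$ satisfies $q\in J^-(q')$ and $q'\in J^-(q)$, so $q'=q$.
Hence $Y(y)\to(t_0,e^{i\ph_1})$. The same holds for $Y_0$, and for the time-reversed spacetime.
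\end{proof}

The extension of $X$ is injective, and it is open by invariance of domain. Choose $R$ so that $X(\Gamma)\subset\{r<R\}$, and so that, on $\{r\geq R\}$, the vectors of speed at most $1/2$ relative to $\partial_t$
are time-like for $X_*g$. This is possible by Lemma \ref{lm:speed} and Theorem \ref{tm:main}.

\begin{lemma}\label{lm:escape}
There is a constant $C_1$ such that $s^+\leq s+C_1$ wherever $r\circ X\geq R$.
\end{lemma}

\begin{proof}
We use the coordinate $\varrho=\arctan\sinh r$, for which $g_0$ is conformal to $-dt^2+d\varrho^2+\sin^2\varrho\,d\ph^2$. Let $X(y)=(t_0,\varrho_0,\ph_1)$ be in the region considered, and let $q^\pm$ be the boundary
points $(t_0\pm\pi,\ph_1)$. For $\varrho\in[\varrho_0,\pi/2]$, consider the broken line from $q^-$ to $q^+$ through $(t_0,\varrho,\ph_1)$. Its speed is at most $1/2$.

The set of $\varrho$ for which this line is contained in $X(\Mb)$ is open, and it contains $\pi/2$. For such $\varrho$ the preimage of the line is a future causal curve, so it lies in the compact set
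$J^+(q^-)\cap J^-(q^+)$. The set is therefore also closed, and it contains $\varrho_0$. So $y\in J^-(q^+)$, and $s^+(y)\leq t_0+3\pi$. Finally $s(y)-t_0$ is bounded, since $s-t$ is bounded on $\AdS$.
\end{proof}

Fix a slice $\Sigma$. We claim that there is $C\geq1$ such that, from any point $y\in M$ with $r(X(y))<R$, one can move towards the past while strictly increasing
$$ f=s^+-Cs~. $$
If $y$ is regular, let $V$ be the future unit vector parallel to the gradient of $s^+$. Then $ds^+(V)=|g^{-1}(ds^+,ds^+)|^{1/2}$ is bounded from above, as noted at the end of subsection \ref{ssc:proof}.
On the other hand $ds(V)\geq|g^{-1}(ds,ds)|^{1/2}$ by the reversed Cauchy--Schwarz inequality, and this is bounded from below by Proposition \ref{pr:bounded}. So $df(V)<0$ if $C$ is large enough.

If $y\in\Gamma$, we move back along a particle which arrives at $y$. This particle is a limit of regular orbits of the static Killing field of its model. Let $V$ be the unit vector tangent to these orbits.
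The lower bound on $ds(V)$ holds as before. By Lemma \ref{lm:speed}, $V$ is at bounded distance from the vectors $\tau^l$ of all rays, so that $ds(V)$ is bounded from above by \eqref{eq:Ep} and \eqref{eq:dY}.
In the time-reversed spacetime, this argument bounds $ds^+(V)$ from above. The claim follows.

For each $c$, the set $J^+(\Sigma)\cap\{s^+\leq c\}$ is contained in the past of a boundary point, so it is compact. By the claim, $f$ attains its maximum on this set at a point which lies on $\Sigma$, or on $\partial M$,
or in the region $r\circ X\geq R$. The function $f$ is bounded on $\Sigma$. In the other two cases $f\leq(1-C)s+C_1$, and $s$ is bounded from below on $J^+(\Sigma)$.
So $f$ has an upper bound $C_2$ which does not depend on $c$, and
$$ s^+\leq Cs+C_2\quad\text{on }J^+(\Sigma)~. $$
It follows that $J^+(\Sigma)\cap\{s\leq c\}$ is compact for all $c$. The set $J^-(\Sigma)\cap\{s\geq-c\}$ is also compact, since it lies in the future of a boundary point.
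So $s$ is proper on $\Mb$. The extension of $X$ is then proper and open, and therefore onto. This completes the proof of Theorem \ref{tm:bh}, and with it that of Corollary \ref{cr:stable}. \qed

\end{document}
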